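\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{caption}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\prof}{\textnormal{\textsf{profit}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\alg}{\textnormal{\textsc{Best-on-the-Grid}}}

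\title{The Minimax Regret of Profit Maximization\\ in Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repeated bilateral trade, a broker meets a new seller and buyer in each of $T$ rounds and tries to earn as much as the best incentive-compatible and individually rational mechanism. For valuations drawn i.i.d.\ from an unknown, possibly correlated distribution, Di Gregorio, D\"utting, Fusco, and Schwiegelshohn proved that the minimax regret lies between $\Omega(\sqrt T)$ and $O(\sqrt T\log^{3/2}T)$.

We show that neither bound is tight: the minimax regret is $\Theta(\sqrt T\log^{3/4}T)$. The upper bound is attained by a deterministic algorithm with total running time $O(T\log T)$, and it also holds when arbitrary valuations arrive in random order. The lower bound holds even for bounded densities. We also determine the sample complexity up to constant factors, and we obtain the same regret rate for the joint ads problem and against smooth adversaries.

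The exponent $3/4$ is the one that governs up-right matchings of uniform points in the square. It applies to arbitrary valuation distributions because the trade-off between trading more and charging more forces nearly optimal mechanisms to behave as if the distribution were uniform.
\end{abstract}

\section{Introduction}

A seller owns a good, a buyer would like to have it, and each of them knows only their own valuation. A broker who stands between them earns the difference between what the buyer pays and what the seller receives. \citet{MS83} described the broker's best mechanism when the valuations are independent with known distributions. If the distribution is unknown and possibly correlated, the broker has to learn a mechanism from past interactions.

\citet{DDFS25} formulated this task as a regret minimization problem. The benchmark is the best among \emph{all} dominant-strategy incentive-compatible (DSIC) and individually rational (IR) mechanisms. This class is non-parametric, and its profits cannot be estimated uniformly from any finite sample. Their main theorem is that regret $O(\sqrt T\log^{3/2}T)$ is nevertheless achievable for i.i.d.\ valuations. They also prove a lower bound of $\Omega(\sqrt T)$, and show that adversarial valuations force linear regret. Later, the same authors obtained regret $O(\sigma^{-1}\sqrt T\log T)$ when the valuations have densities bounded by $1/\sigma$ that may change over time \citep{DDFS26}.

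These results leave open whether learning an entire mechanism is any harder than choosing between two experts, for which the regret is $\Theta(\sqrt T)$. We show that it is harder, and we determine by how much.

\subsection{Our Results}

\xhdr{Stochastic Setting.} Our main result gives the minimax regret up to a constant factor, with no assumption on the distribution.

\medskip\noindent\textbf{Key Result 1} (Theorem~\ref{thm:upper}). For i.i.d.\ valuations, a deterministic algorithm with total running time $O(T\log T)$ has regret $O(\sqrt T\log^{3/4}T)$.

\medskip\noindent\textbf{Key Result 2} (Theorem~\ref{thm:lower}). Every algorithm has regret $\Omega(\sqrt T\log^{3/4}T)$ for some i.i.d.\ distribution whose density is at most $50$.
\medskip

The offline problem has an equally precise answer. To find an $\eps$-optimal mechanism with probability $1-\delta$,
\[
\Theta\left(\frac{\log^{3/2}(1/\eps)+\log(1/\delta)}{\eps^2}\right)
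\]
samples are necessary and sufficient (Corollary~\ref{cor:sample}). The logarithmic factor is due to correlation: it disappears when the seller and the buyer are independent (Remark~\ref{rem:indep}).

\xhdr{Random Order and Smooth Adversaries.} We prove Key Result 1 in the more general random-order model, against the best mechanism for the realized valuations. This is one of the intermediate models left open in \citep{DDFS25}. Against a $\sigma$-smooth adversary we obtain regret $O(\sqrt{T/\sigma}\,\log^{3/4}T)$ (Theorem~\ref{thm:smooth}). This improves the bound of \citep{DDFS26} in both parameters and is optimal in $T$ for every fixed $\sigma\le 1/50$. This last algorithm is not efficient, and we do not claim that its dependence on $\sigma$ is optimal.

\xhdr{Joint Ads Problem.} All of the above holds for the joint ads problem of \citet{ABDF24}. Its minimax regret is therefore also $\Theta(\sqrt T\log^{3/4}T)$ (Theorem~\ref{thm:joint}).

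\subsection{Challenges}

A mechanism is determined by the monotone region of the unit square in which trade takes place. There are three obstacles to finding the exact rate at which such a region can be learned.

\xhdr{Entropy Bounds Are Too Coarse.} With $n$ samples there are about $\log n$ relevant scales, and each can contribute an error of order $n^{-1/2}$. Any argument that adds up the worst cases of the individual scales therefore loses a full factor of $\log n$.

\xhdr{The Distribution Is Arbitrary.} For \emph{uniform} points, the largest error in the empirical measure of a monotone region is of order $n^{-1/2}\log^{3/4}n$ \citep{Shor86,RT88,LS89}. If instead the distribution lives on a curve, the error in the empirical profit can be a constant \citep[Example~3]{DDFS25}.

\xhdr{Estimation Is Not Optimization.} A lower bound on uniform estimation does not give a lower bound on regret, as the same example shows. We need instances in which a two-dimensional family of regions is almost tied and the winner depends on all scales at once.

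\xhdr{Our Techniques.} For the upper bound, we compare two regions with their union. This shows that the distance between their profit functions is controlled by their suboptimality and by a \emph{product} measure of their symmetric difference. A product measure becomes uniform after a change of coordinates, so the geometry behind the matching theorems becomes available. For the lower bound, we build a distribution whose virtual surplus vanishes on a whole square. We then perturb it with random signs, most of which the learner never sees.

\subsection{Further Related Work}

\xhdr{Learning in Bilateral Trade.} Regret minimization for gains from trade goes back to \citet{CCCFL24}. For profit, \citet{BDFL26} and \citet{CLM26} study posted prices under limited feedback, where both the benchmark and the rates differ from ours. Two earlier ideas are close to our upper bound. The local dichotomy of \citep{DDFS25} says that a mechanism either has small increments along its approximating sequence or is clearly suboptimal; our Lemma~\ref{lem:compare} is a version of this principle for arbitrary pairs of mechanisms. The localized sampling of \citep{BDFL26} also uses products of a marginal with Lebesgue measure, and it picks the most profitable representative of a group of prices. Bounding variance by suboptimality is a standard device in statistical learning \citep[e.g.,][]{MN06}.

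\xhdr{Matching Theorems.} The order $\sqrt n\log^{3/4}n$ for up-right matching is due to \citet{Shor86} (lower bound) and to \citet{LS89} and \citet{RT88} (upper bound). \citet{Tal94,Tal14} explained the upper bound through the geometry of ellipsoids. Our Lemma~\ref{lem:partitions} is a form of Talagrand's argument, and our Lemma~\ref{lem:shor} is a form of Shor's construction. We prove the versions that we need, but the ideas in these two lemmas are theirs.

\section{The Learning Model and Preliminaries}
\label{sec:model}

\xhdr{Profit in Bilateral Trade.} The seller and the buyer have valuations $v_s,v_b\in[0,1]$. We use the coordinates $v=(v_1,v_2)=(1-v_s,v_b)$, so that a larger coordinate always means a stronger wish to trade. A Borel set $A\subseteq[0,1]^2$ is \emph{monotone} if $v\in A$ and $v'\ge v$ coordinatewise imply $v'\in A$. Let $\M$ be the family of monotone sets.

By Myerson's characterization \citep{Mye81} (see \citep[Proposition~1]{DDFS25}), the DSIC and IR mechanisms that make no payments in the absence of trade correspond to the sets $A\in\M$. Trade takes place when $v\in A$. The seller then receives $1-\tau_1$ and the buyer pays $\tau_2$, where
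\[
\tau_1=\inf\{x:(x,v_2)\in A\},\qquad \tau_2=\inf\{y:(v_1,y)\in A\}.
\]
The profit from a trade is thus $\tau_1+\tau_2-c$ with $c=1$. We carry out all proofs for an arbitrary $c\in[0,1]$, with constants that do not depend on $c$. Define the surplus of a trade and the total utility that the agents gain by
\[
w(v)=v_1+v_2-c,\qquad \rho_A(v)=\int_0^{v_1}\one_A(x,v_2)\,dx+\int_0^{v_2}\one_A(v_1,y)\,dy .
\]
Then, for all $v$,
\begin{equation}\label{eq:profit}
\prof(A,v)=w(v)\one_A(v)-\rho_A(v).
\end{equation}
For a distribution $\mu$, write $\prof(A,\mu)=\E_{v\sim\mu}\prof(A,v)$ and $\opt(\mu)=\sup_{A\in\M}\prof(A,\mu)$.

\xhdr{The Learning Protocol.} In round $t=1,\dots,T$, the learner posts $A^t\in\M$, earns $\prof(A^t,v^t)$, and observes the truthful bids $v^t$. We use two notions of regret:
\[
R_T=\sup_{A\in\M}\E\sum_{t=1}^T\bigl(\prof(A,v^t)-\prof(A^t,v^t)\bigr),\qquad
R_T^*=\E\sup_{A\in\M}\sum_{t=1}^T\bigl(\prof(A,v^t)-\prof(A^t,v^t)\bigr).
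\]
The first is the one in \citep{DDFS25}. Since $R_T\le R_T^*$, we prove our main upper bound for $R_T^*$ and our lower bound for $R_T$. In the \emph{stochastic} setting the $v^t$ are i.i.d.\ from an unknown distribution. In the \emph{random-order} setting they are a uniformly random permutation of an unknown multiset. Conditioned on the multiset of its values, an i.i.d.\ sequence is in random order. Hence a bound on $R_T^*$ in the random-order setting also holds in the stochastic one.

\xhdr{A Convenient Objective.} Let $U=\{v:w(v)\ge0\}$, $w^+=\max\{w,0\}$, and
\[
g_A=w^+\one_A-\rho_A .
\]
Since $w\one_{A\cap U}=w^+\one_A$ and $\rho_{A\cap U}\le\rho_A$, we have
\begin{equation}\label{eq:sandwich}
-1\le \prof(A,v)\le g_A(v)\le\prof(A\cap U,v)\le2 .
\end{equation}
It therefore suffices to optimize $g_A$ and post $A\cap U$. Put
\[
G_\mu(A)=\int g_A\,d\mu,\qquad \Delta_\mu(A)=\opt(\mu)-G_\mu(A).
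\]
By \eqref{eq:sandwich}, $\sup_AG_\mu(A)=\opt(\mu)$, so $\Delta_\mu\ge0$. We identify a sample $S$ with its empirical distribution and write $G_S$ accordingly.

Let $\lambda$ be Lebesgue measure on $[0,1]$ and let $\mu_1,\mu_2$ be the marginals of $\mu$. Extending both integrals in the definition of $\rho$ to $[0,1]$ gives
\begin{equation}\label{eq:rent}
\int|\rho_A-\rho_B|\,d\mu\le(\lambda\otimes\mu_2+\mu_1\otimes\lambda)(A\sd B).
\end{equation}
Throughout, $\lesssim$ and $\gtrsim$ hide absolute constants, logarithms are natural, and $T\ge2$. The concentration inequalities that we use are stated in Appendix~\ref{app:conc}.

\section{Proof Ideas at a Glance}

This section is informal and is not used in the proofs.

\xhdr{Warm Up: Uniform Valuations.} After a rotation, the boundary of a monotone region is the graph of a Lipschitz function. Suppose that at scale $2^{-j}$ the boundary makes $2^j$ zigzags, each changing the slope by $b_j$. A zigzag sweeps an area of about $b_j4^{-j}$, so the sampling error on it is about $2^{-j}\sqrt{b_j/n}$. By choosing the direction of each zigzag, the boundary can collect an error of $\sqrt{b_j/n}$ at this scale. Changes of slope at different scales are orthogonal and the slope is bounded, so $\sum_jb_j^2\lesssim1$. With $k\approx\log n$ scales, the largest possible value of $\sum_j\sqrt{b_j}$ is of order $k^{3/4}$.

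\xhdr{The Upper Bound.} Enlarging $A$ to $A\cup B$ gains all the surplus in $B\setminus A$. By \eqref{eq:rent}, it lowers prices by an amount that depends only on the marginals. If $A$ is nearly optimal, the gain cannot be much larger than the loss. So $B\setminus A$ carries little more surplus than a product measure would give it. We chain along partitions adapted to this product measure and represent each part by its \emph{best} mechanism. Every mechanism on the chain of $A$ is then at least as good as $A$, so the comparison applies to every link.

\xhdr{The Lower Bound.} We start from a distribution for which all boundaries through a small square are equally profitable. We divide that square into $N^2$ cells and give each cell a hidden random sign. The best region collects a signed sum of order $N\log^{3/4}N$. A learner with $n$ samples sees at most $n$ signs, and by the chaining bound it can collect only about $\sqrt n\log^{3/4}N+N$. For $N$ a large multiple of $\sqrt n$, it falls short.

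\section{An \texorpdfstring{$O(\sqrt T\log^{3/4}T)$}{Optimal} Learning Algorithm for the Stochastic Setting}
\label{sec:upper}

\subsection{Best-on-the-Grid}

The algorithm builds a grid from one batch of samples and optimizes over that grid on a second batch.

\begin{definition}[Sample Grid]
Let $S_1$ consist of $n$ points and let $m=\lceil\sqrt n\rceil$. For $i=1,2$, let $\hat F_i$ be the distribution function of the $i$-th marginal of $S_1$. The \emph{breakpoints} of axis $i$ are $0$ and the numbers $l/m$ and $\min\{x:\hat F_i(x)\ge l/m\}$ for $l=1,\dots,m$. Its \emph{pieces} are the breakpoints, viewed as singletons, and the open intervals between consecutive breakpoints. A \emph{cell} is a product of two pieces. We write $\F(S_1)$ for the family of monotone unions of cells.
\end{definition}

Each axis has at most $4m+1$ pieces, and a monotone union of cells corresponds to a lattice path. Hence $|\F(S_1)|\le2^{8m+2}\le e^{7m}$. Every open piece has length at most $1/m$ and empirical mass at most $1/m$.

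\begin{algorithm}[ht]
\caption*{\textbf{Best-on-the-Grid}}
\begin{algorithmic}
\State Post the empty region in rounds $1$ and $2$
\For{$n=1,2,4,8,\dots$}
\State Let $S_1=(v^1,\dots,v^n)$ and $S_2=(v^{n+1},\dots,v^{2n})$
\State Compute $\hat A\in\arg\max_{A\in\F(S_1)}G_{S_2}(A)$
\State Post $\hat A\cap U$ in rounds $2n+1,\dots,4n$
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Algorithmic Aspects.} Since $g_A$ is linear in $\one_A$, the value $G_{S_2}(A)$ is a sum of weights over the cells of $A$. There are $O(n)$ cells. Once the samples are sorted and assigned to cells, all weights follow from suffix sums along rows and columns. A monotone union of cells is a monotone sequence of column heights, so dynamic programming finds the best one in $O(n)$ steps. (Path-based optimization of this kind is also used in \citep{DDFS25}.) Allocation and payments in a round require a binary search. The total is $O(T\log T)$ arithmetic operations and comparisons.

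\begin{lemma}[Approximation]\label{lem:approx}
Let $\mu$ be any distribution, and let $d_i$ be the supremum distance between $\hat F_i$ and the distribution function of $\mu_i$. Then
\[
\min_{A\in\F(S_1)}\Delta_\mu(A)\le\eta:=\frac4m+2d_1+2d_2 .
\]
\end{lemma}
\begin{proof}
Fix $A\in\M$ and let $A^+\in\F(S_1)$ be the union of the cells that meet $A$. Let $\ell_A(x)=\lambda\{y:(x,y)\in A\}$, a nondecreasing function with values in $[0,1]$. For $x$ in a piece $I$, the section of $A^+$ at $x$ is the union of the pieces that meet an upper interval of length $\sup_I\ell_A$. Thus $\ell_{A^+}(x)\le\sup_I\ell_A+1/m$, and
\[
(\mu_1\otimes\lambda)(A^+\setminus A)\le\frac1m+\sum_I\mu_1(I)\Bigl(\sup_I\ell_A-\inf_I\ell_A\Bigr)\le\frac2m+2d_1 .
\]
In the last step, singletons contribute nothing, open pieces satisfy $\mu_1(I)\le1/m+2d_1$, and the oscillations sum to at most $1$. The other axis is symmetric. As $A\subseteq A^+$ and $w^+\ge0$, inequality \eqref{eq:rent} gives $G_\mu(A^+)\ge G_\mu(A)-\eta$. Take the supremum over $A$.
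\end{proof}

\subsection{The Geometry of Good Mechanisms}

The next lemma is the step that lets us handle arbitrary distributions.

\begin{lemma}[Comparison with a Product Measure]\label{lem:compare}
Let $\mu$ be any distribution and let $\kappa=\frac{\mu_1+\lambda}2\otimes\frac{\mu_2+\lambda}2$. For all $A,B\in\M$,
\[
\int(g_A-g_B)^2\,d\mu\le24\bigl(\kappa(A\sd B)+\Delta_\mu(A)+\Delta_\mu(B)\bigr).
\]
\end{lemma}
\begin{proof}
The measure in \eqref{eq:rent} is at most $4\kappa$. The set $A\cup B$ is monotone, so $G_\mu(A\cup B)\le\opt(\mu)$. Therefore
\[
\int_{B\setminus A}w^+\,d\mu=G_\mu(A\cup B)-G_\mu(A)+\int(\rho_{A\cup B}-\rho_A)\,d\mu\le\Delta_\mu(A)+4\kappa(B\setminus A).
\]
Adding the symmetric inequality and using \eqref{eq:rent} once more,
\[
\int|g_A-g_B|\,d\mu\le\int_{A\sd B}w^+\,d\mu+\int|\rho_A-\rho_B|\,d\mu\le\Delta_\mu(A)+\Delta_\mu(B)+8\kappa(A\sd B).
\]
Finally, $|g_A-g_B|\le3$ by \eqref{eq:sandwich}.
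\end{proof}

We now partition $\M$ at every scale. The size of the part containing $A$ depends on $A$, and it cannot be large at many scales. The construction follows the idea of Talagrand's ellipsoid theorem \citep{Tal94,Tal14}.

\begin{lemma}[Partitions]\label{lem:partitions}
Let $\kappa$ be a product probability measure on $[0,1]^2$. There are partitions $\mathcal P_0,\mathcal P_1,\dots$ of $\M$ and numbers $b_j(A)>0$ such that:
\begin{itemize}
\item[\textnormal{(i)}] $\log|\mathcal P_j|\le6\cdot2^j$;
\item[\textnormal{(ii)}] $\kappa(A\sd B)\le60\cdot2^{-j}b_j(A)$ whenever $A$ and $B$ lie in the same part of $\mathcal P_j$;
\item[\textnormal{(iii)}] $\sum_{j\ge0}b_j(A)^2\le20$ for every $A\in\M$.
\end{itemize}
\end{lemma}
\begin{proof}
The quantile functions of the two factors of $\kappa$ are nondecreasing and together push Lebesgue measure forward to $\kappa$. Preimages of monotone sets under this map are monotone. So we may assume that $\kappa$ is Lebesgue measure.

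\emph{From regions to functions.} For $r\in[-1,1]$, let
\[
f_A(r)=\inf\bigl\{p_1+p_2+|r-(p_1-p_2)|\;:\;p\in A\cup\{(1,1)\}\bigr\}.
\]
This function is $1$-Lipschitz with values in $[0,3]$. If $v\in A$, then $v_1+v_2\ge f_A(v_1-v_2)$. If $v\in[0,1]^2$ has $v_1+v_2>f_A(v_1-v_2)$, then $v$ exceeds some point of $A$ in both coordinates, so $v\in A$. It follows that
\begin{equation}\label{eq:area}
\kappa(A\sd B)\le\frac12\int_{-1}^1|f_A-f_B|\le\|f_A-f_B\|_{L^2[-1,1]}.
\end{equation}

Let $(\alpha_l)_{l\ge0}$ be the coefficients of $f_A/5$ in the orthonormal basis consisting of $1/\sqrt2$ and $\cos(\pi l(r+1)/2)$, $l\ge1$. Then $\alpha_0^2\le18/25$. Integration by parts and Bessel's inequality for the corresponding sines give $\sum_l(\pi l/2)^2\alpha_l^2\le2/25$, so $\sum_ll^2\alpha_l^2\le1/25$. Group the coefficients into blocks $\alpha^{(0)}=(\alpha_0)$ and $\alpha^{(i)}=(\alpha_l)_{2^{i-1}\le l<2^i}$ for $i\ge1$. Block $i$ has dimension at most $2^i$. The numbers $a_i=2^i\|\alpha^{(i)}\|_2$ satisfy $\sum_ia_i^2\le18/25+4/25\le1$.

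\emph{The numbers $b_j$.} Let $b_j(A)$ be the smallest integer power of $2$ that is at least
\[
\max\Bigl\{2^{-j/2},\ \max_{i\ge0}2^{-|i-j|/2}a_i\Bigr\}.
\]
It belongs to $\{1,1/2,\dots,2^{-j}\}$. Moreover,
\[
\sum_jb_j(A)^2\le4\sum_j\Bigl(2^{-j}+\sum_i2^{-|i-j|}a_i^2\Bigr)\le4(2+3),
\]
which is (iii).

\emph{The partitions.} Fix $j$, and first split $\M$ according to the value $b=b_j(A)$. Put $r_i=2^{-j}b\,2^{-|i-j|/2}$. From $a_i\le2^{|i-j|/2}b$ we get
\[
\|\alpha^{(i)}\|_2\le r_i\quad(i>j),\qquad\|\alpha^{(i)}\|_2\le4^{j-i}r_i\quad(i\le j).
\]
For each $i\le j$, the ball of radius $4^{j-i}r_i$ can be covered by at most $(3\cdot4^{j-i})^{2^i}$ balls of radius $r_i$. Split further according to the first ball that contains $\alpha^{(i)}$, for every $i\le j$. This defines $\mathcal P_j$, and
\[
\log|\mathcal P_j|\le\log(j+1)+\sum_{i\le j}2^i\bigl(\log3+(j-i)\log4\bigr)\le2^j(1+2\log12)\le6\cdot2^j .
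\]
For two sets in the same part, the $i$-th blocks are within distance $2r_i$ for every $i\ge0$. Since $\sum_i2r_i\le12\cdot2^{-j}b$, inequality \eqref{eq:area} gives (ii).
\end{proof}

\subsection{Chaining Through the Best Representatives}

We state the chaining bound abstractly, because we also use it for the lower bound and for smooth adversaries.

\begin{lemma}[Chaining]\label{lem:chain}
Let $n\ge1$ and $L\ge2$ be real numbers, and let $\F\subseteq\M$ satisfy $|\F|\le e^L$. Let $\kappa$ be a product probability measure and let $\Delta:\F\to[0,\infty)$. Suppose that the random variables $(X_A)_{A\in\F}$ satisfy, for all $A,B\in\F$ and $z\ge1$,
\begin{align*}
\Prb\Bigl(|X_A|>7\sqrt{z/n}\Bigr)&\le2e^{-z},\\
\Prb\Bigl(|X_A-X_B|>7\sqrt{z\bigl(\kappa(A\sd B)+\Delta(A)+\Delta(B)\bigr)/n}+7z/n\Bigr)&\le2e^{-z}.
\end{align*}
Let $\xi=\max_{A\in\F}\bigl(|X_A|-\Delta(A)/2\bigr)^+$. For every $u\ge1$, with probability at least $1-e^{-u}$,
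\[
\xi\lesssim\frac{\log^{3/4}L+\sqrt u}{\sqrt n}+\frac{L+u}n .
\]
In particular, $\E\xi\lesssim n^{-1/2}\log^{3/4}L+L/n$.
\end{lemma}
\begin{proof}
Let $j_0$ be the least integer with $2^{j_0}\ge u$, and let $k$ be the least integer with $k\ge j_0$ and $2^k\ge L$. Then $2^k\le2(L+u)$ and $k-j_0+1\lesssim\log L$. Take the partitions of Lemma~\ref{lem:partitions}. In each part that meets $\F$, choose a member of $\F$ with the smallest value of $\Delta$. For $A\in\F$ and $j_0\le j\le k$, let $\pi_j(A)$ be the member chosen in the part of $\mathcal P_j$ that contains $A$. Set $\pi_{k+1}(A)=A$. For $j_0\le j\le k$ we then have
\begin{equation}\label{eq:link}
\begin{gathered}
\Delta(\pi_j(A))+\Delta(\pi_{j+1}(A))\le2\Delta(A),\\
\kappa\bigl(\pi_j(A)\sd\pi_{j+1}(A)\bigr)\le60\cdot2^{-j}\bigl(b_j(A)+b_{j+1}(A)\bigr).
\end{gathered}
\end{equation}

There are at most $\exp(6\cdot2^{j_0})$ sets $\pi_{j_0}(A)$. Apply the first hypothesis to each of them with $z=9\cdot2^{j_0}$. For each $j$ there are at most $\exp(18\cdot2^j)$ pairs $(\pi_j(A),\pi_{j+1}(A))$. Apply the second hypothesis to each of them with $z=21\cdot2^j$. The total failure probability is at most
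\[
2e^{-3\cdot2^{j_0}}+\sum_{j\ge j_0}2e^{-3\cdot2^j}\le5e^{-3u}\le e^{-u}.
\]
Outside this event, telescoping and \eqref{eq:link} give, for all $A\in\F$,
\[
|X_A|\lesssim\sqrt{\frac un}+\sum_{j=j_0}^k\left(\sqrt{\frac{b_j(A)+b_{j+1}(A)}n}+\sqrt{\frac{2^j\Delta(A)}n}+\frac{2^j}n\right).
\]
By H\"older's inequality and Lemma~\ref{lem:partitions}(iii),
\[
\sum_{j=j_0}^{k+1}\sqrt{b_j(A)}\le(k-j_0+2)^{3/4}\Bigl(\sum_jb_j(A)^2\Bigr)^{1/4}\lesssim\log^{3/4}L .
\]
The other two sums are geometric. So, for an absolute constant $C$,
\[
|X_A|\le C\left(\frac{\log^{3/4}L+\sqrt u}{\sqrt n}+\sqrt{\frac{2^k\Delta(A)}n}+\frac{2^k}n\right).
\]
Since $C\sqrt{2^k\Delta(A)/n}\le\Delta(A)/2+C^22^k/(2n)$, the tail bound follows. Integrating it over $u$ gives the bound on $\E\xi$.
\end{proof}

\begin{proposition}[Uniform Learning up to Suboptimality]\label{prop:uniform}
Fix a distribution $\mu$ and a family $\F\subseteq\M$ with $|\F|\le e^L$, where $L\ge2$. Let $S$ consist of $n$ i.i.d.\ draws from $\mu$, or of $n$ draws without replacement from a multiset with empirical distribution $\mu$. Then
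\[
\xi(S)=\max_{A\in\F}\bigl(|G_S(A)-G_\mu(A)|-\Delta_\mu(A)/2\bigr)^+
\]
satisfies both bounds of Lemma~\ref{lem:chain}.
\end{proposition}
\begin{proof}
Take $X_A=G_S(A)-G_\mu(A)$, $\Delta=\Delta_\mu$, and $\kappa$ as in Lemma~\ref{lem:compare}. After centering, $g_A$ is bounded by $3$ and $g_A-g_B$ by $6$. The hypotheses of Lemma~\ref{lem:chain} now follow from Lemma~\ref{lem:compare} and Facts~\ref{fact:bernstein} and~\ref{fact:replacement}.
\end{proof}

\subsection{Sample Complexity and Regret Bound}

Consider one iteration of the algorithm and any distribution $\mu$. Let $\F=\F(S_1)$, and let $A^\circ$ minimize $\Delta_\mu$ over $\F$. Since $G_{S_2}(\hat A)\ge G_{S_2}(A^\circ)$,
\[
\Delta_\mu(\hat A)-\Delta_\mu(A^\circ)=G_\mu(A^\circ)-G_\mu(\hat A)\le\tfrac12\Delta_\mu(\hat A)+\tfrac12\Delta_\mu(A^\circ)+2\xi(S_2).
\]
Together with Lemma~\ref{lem:approx}, this gives
\begin{equation}\label{eq:erm}
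\Delta_\mu(\hat A)\le3\eta+4\xi(S_2).
\end{equation}

\begin{theorem}[Offline Guarantee]\label{thm:offline}
Let $S_1$ and $S_2$ be independent samples of $n$ i.i.d.\ points from $\mu$, and let $\delta\in(0,1/2)$. With probability at least $1-\delta$,
\[
\opt(\mu)-\prof(\hat A\cap U,\mu)\lesssim\frac{\log^{3/4}(2n)+\sqrt{\log(1/\delta)}}{\sqrt n}.
\]
\end{theorem}
\begin{proof}
Let $u=\log(5/\delta)$. We may assume $u\le n$, since the left-hand side is at most $3$. By Fact~\ref{fact:dkw}, $\eta\lesssim\sqrt{u/n}$ with probability at least $1-4e^{-u}$. Condition on $S_1$ and apply Proposition~\ref{prop:uniform} with $L=7m$. With probability at least $1-e^{-u}$, it gives $\xi(S_2)\lesssim(\log^{3/4}(2n)+\sqrt u)/\sqrt n$. Conclude by \eqref{eq:erm} and \eqref{eq:sandwich}.
\end{proof}

\begin{theorem}[Regret Bound]\label{thm:upper}
In the random-order setting, and hence in the stochastic setting, \alg\ satisfies $R_T\le R_T^*\lesssim\sqrt T\log^{3/4}T$.
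\end{theorem}
\begin{proof}
Let $\bar\mu$ be the empirical distribution of the $T$ valuations. The benchmark in $R_T^*$ equals $T\cdot\opt(\bar\mu)$. Fix an iteration with $2n<T$, and let $S_3$ consist of the $n'\le2n$ valuations on which $\hat A\cap U$ is posted. Let $\mu$ be the empirical distribution of the $T-n$ valuations outside $S_1$. Given $S_1$, the family $\F(S_1)$ and the distribution $\mu$ are fixed, and each of $S_2,S_3$ is a sample without replacement from $\mu$. Proposition~\ref{prop:uniform} with $L=7m$ gives
\[
\E\xi(S_2)\lesssim\frac{\log^{3/4}(2n)}{\sqrt n},\qquad n'\,\E\xi(S_3)\lesssim\sqrt n\log^{3/4}(2n).
\]
As measures, $S_1-\mu=\frac T{T-n}(S_1-\bar\mu)$, and $\frac T{T-n}\le2$. Facts~\ref{fact:dkw} and~\ref{fact:replacement} therefore give $\E\eta\lesssim n^{-1/2}$. Also $\E\mu=\bar\mu$, so $\E\,\opt(\mu)\ge\opt(\bar\mu)$.

By \eqref{eq:sandwich}, the profit earned on $S_3$ is at least
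\[
n'G_{S_3}(\hat A)\ge n'\Bigl(\opt(\mu)-\tfrac32\Delta_\mu(\hat A)-\xi(S_3)\Bigr).
\]
By \eqref{eq:erm} and the estimates above, its expectation is at least $n'\,\opt(\bar\mu)-O(\sqrt n\log^{3/4}(2n))$. Sum over the powers of two $n<T/2$. The first two rounds add at most $4$ to the regret.
\end{proof}

\begin{remark}[Closed Regions]
Regions are taken to be closed in \citep{DDFS25}, and Theorem~\ref{thm:upper} also holds under this convention. If a piece $I$ is a singleton, let $I^*$ be its point. Otherwise let $I^*$ be the least value in $I$ taken by the corresponding coordinate of $S_2$, or $\sup I$ if there is none. Replace $\hat A$ by the union of the sets $[I^*,1]\times[J^*,1]$ over its cells $I\times J$. This is a closed subset of $\hat A$, so $\rho$ does not increase. A later trade is lost only if one of its coordinates lies in an open piece, strictly below all values of $S_2$ in that piece. By exchangeability, this has probability at most $4m/(n+1)\lesssim n^{-1/2}$.
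\end{remark}

\section{Lower Bounds}
\label{sec:lower}

We first show that a monotone set can collect a large sum of random signs. We then embed these signs in a valuation distribution and show that no learner collects nearly as much.

\subsection{Monotone Sets and Random Signs}

Let $[N]=\{1,\dots,N\}$. Let $(\chi_z)_{z\in[N]^2}$ be independent uniform signs, and let $w_z\in[1/2,2]$ be fixed weights. For $B\subseteq[N]^2$ put $W(B)=\sum_{z\in B}w_z\chi_z$. Let $W^*$ be the maximum of $W(B)$ over the monotone sets $B\subseteq[N]^2$. The following proof adapts the construction of \citet{Shor86}.

\begin{lemma}[Collecting Signs]\label{lem:shor}
There is an absolute constant $\gamma_0>0$ such that $\E W^*\ge\gamma_0N\log^{3/4}N$ whenever $N=16^k$ for an integer $k\ge3$.
\end{lemma}
\begin{proof}
Let $a=1/(16\sqrt k)$ and $\ell_j=4^{-j}N$. We build piecewise linear functions $f_0,\dots,f_k$ on $[0,N]$, starting from $f_0(x)=3N/4-x/2$. At stage $j=0,\dots,k-1$, divide $[0,N]$ into $4^j$ intervals of length $\ell_j$. The function $f_j$ will be linear on each of them. Call an interval \emph{active} if the slope of $f_j$ on it lies in $(-3/4,-1/4)$. On inactive intervals, set $f_{j+1}=f_j$. For an active interval $E$ with midpoint $x_E$, define a tent function and a \emph{core}:
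\[
t_E(x)=a\bigl(\ell_j-2|x-x_E|\bigr),\qquad K_E=\bigl\{(x,y)\in\mathbb Z^2:|x-x_E|\le\ell_j/8,\ |y-f_j(x)|\le a\ell_j/3\bigr\}.
\]
On $E$, set $f_{j+1}=f_j-t_E$ if $W(K_E)\ge0$, and $f_{j+1}=f_j+t_E$ otherwise.

All the functions and cores stay within vertical distance $\sum_ja\ell_j\le N/12$ of $f_0$, so the cores lie in $[N]^2$. A slope changes only on an active interval, and then by $2a\le1/8$. Hence $f_k$ is decreasing, and $B=\{(x,y)\in[N]^2:y\ge f_k(x)\}$ is monotone.

\emph{The cores do not interfere.} Over the columns of $K_E$ we have $t_E\ge3a\ell_j/4$. So every point of $K_E$ is at vertical distance at least $5a\ell_j/12$ from $f_{j+1}$. All later functions and cores are within vertical distance $\sum_{i>j}a\ell_i<a\ell_j/3$ of $f_{j+1}$. It follows that the cores are pairwise disjoint. It also follows that $B$ contains $K_E$ if $W(K_E)\ge0$, and is disjoint from $K_E$ otherwise. The construction inspects only the signs in the cores, so the remaining signs contribute zero in expectation. Therefore
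\[
\E W(B)=\E\sum_{E\text{ active}}W(K_E)^+ .
\]
Given the earlier stages, the signs in $K_E$ are still independent and uniform. As $a\ell_j\ge3$, we have $|K_E|\ge(\ell_j/4)(a\ell_j/3)$. By symmetry and Khintchine's inequality, the conditional expectation of $W(K_E)^+$ is $\gtrsim\ell_j\sqrt a$.

\emph{Most intervals are active.} Fix the signs. On each interval of stage $i$, the function $f_{i+1}'-f_i'$ has mean zero, while all earlier slopes are constant. So these differences are orthogonal in $L^2[0,N]$, and
\[
\frac1N\int_0^N\bigl(f_j'+\tfrac12\bigr)^2\le4a^2k=\frac1{64}.
\]
By Chebyshev's inequality, at least $3/4$ of the intervals of stage $j$ are active. We conclude that $\E W^*\ge\E W(B)\gtrsim\sum_{j<k}4^j\ell_j\sqrt a=kN\sqrt a=Nk^{3/4}/4$.
\end{proof}

\subsection{The Hard Distributions}

Let $I=[0.8,0.9)$, $J=[0.9,1]$, and $Q=I\times I$. Divide $Q$ into $N^2$ half-open squares of side $h=1/(10N)$, indexed by $[N]^2$; in this section we call these the cells. For $v\in Q$, let $\chi(v)$ be the sign of the cell containing $v$. Let $\bar\chi$ be the average of all signs, and let $\psi(x)=2x-0.9-c/2$. Define
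\[
f_\chi(v)=\begin{cases}
1+\chi(v)&\text{on }I\times I,\\
10\,\psi(v_2)&\text{on }J\times I,\\
10\,\psi(v_1)&\text{on }I\times J,\\
1-\bar\chi&\text{on }J\times J,
\end{cases}
\]
and $f_\chi=0$ elsewhere. The total mass is $Z=0.18-0.1c$, whatever the signs, and $0\le f_\chi\le9-5c=50Z$. Let $\mu_\chi$ be the distribution with density $f_\chi/Z\le50$.

Let $w_z\in[0.6,1.8]$ be the average of $w$ on cell $z$, and define $W$ and $W^*$ with these weights. For $A\in\M$, let $A^-\subseteq[N]^2$ be the monotone set of cells contained in $A$. Finally, let
\[
\Sigma=\max_{z\in[N]^2}\Bigl|\sum_{z'\ge z}\chi_{z'}\Bigr| .
\]

\begin{lemma}[From Profit to Signs]\label{lem:embed}
For every choice of signs and every $A\in\M$,
\[
\opt(\mu_\chi)-\prof(A,\mu_\chi)\ge h^2\bigl(W^*-W(A^-)-4N-0.4\,\Sigma\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:profit} and Fubini's theorem, $Z\cdot\prof(A,\mu_\chi)=\int_A\phi$, where $\phi$ is the virtual surplus
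\[
\phi(v)=w(v)f_\chi(v)-\int_{v_1}^1f_\chi(x,v_2)\,dx-\int_{v_2}^1f_\chi(v_1,y)\,dy .
\]

\emph{Outside $Q$.} Off $[0.8,1]^2$ we have $f_\chi=0$, so $\phi\le0$. On $J\times J$, $\phi=(1-\bar\chi)(w-(1-v_1)-(1-v_2))\ge0$. Next let $\psi_0=\psi(0.8)\ge0.2$, so that $\psi_0\le\psi\le2\psi_0$ on $I$. On $J\times I$ we have $w-(1-v_1)\ge0.6$, and hence
\[
\phi=10\psi(v_2)\bigl(w-(1-v_1)\bigr)-10\int_{v_2}^{0.9}\psi-0.1(1-\bar\chi)\ge6\psi_0-2\psi_0-0.2>0 .
\]
The square $I\times J$ is symmetric. Thus $\phi\ge0$ on $D=[0.8,1]^2\setminus Q$.

\emph{Inside $Q$.} The terms that do not involve $\chi$ cancel, because
\[
w(v)-(0.9-v_1)-(0.9-v_2)-\psi(v_1)-\psi(v_2)=0 .
\]
What remains is
\[
\phi(v)=w(v)\chi(v)-\int_{v_1}^{0.9}\chi(x,v_2)\,dx-\int_{v_2}^{0.9}\chi(v_1,y)\,dy .
\]
Integrate the second term over $A\cap Q$. For fixed $v_1$, the section of $A\cap Q$ is an upper interval of $I$, so we obtain the integral of $\chi$ over a rectangle with upper right corner $(0.9,0.9)$. As a function of the lower left corner, this integral is bilinear on each cell. Its absolute value is therefore at most $h^2\Sigma$. Integrating over $v_1$, and treating the third term in the same way, we get
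\[
\Bigl|\int_{A\cap Q}\phi-\int_{A\cap Q}w\chi\Bigr|\le0.2\,h^2\Sigma .
\]
If cell $(i,j)$ meets $A$, then all later cells on its diagonal are contained in $A$. So fewer than $2N$ cells meet $A$ without being contained in it, and $\int_{A\cap Q}w\chi\le h^2(W(A^-)+4N)$. Altogether,
\[
Z\cdot\prof(A,\mu_\chi)\le\int_D\phi+h^2\bigl(W(A^-)+4N+0.2\,\Sigma\bigr).
\]
Now let $B$ attain $W^*$. The union of $D$ with the cells of $B$ is a closed monotone region, and it shows that $Z\cdot\opt(\mu_\chi)\ge\int_D\phi+h^2(W^*-0.2\,\Sigma)$. Subtract, and use $Z\le1$ together with $\opt(\mu_\chi)\ge\prof(A,\mu_\chi)$.
\end{proof}

\subsection{Stochastic Lower Bound}

\begin{theorem}[Lower Bound in the Stochastic Case]\label{thm:lower}
There is an absolute constant $\gamma>0$ such that for every $n\ge1$ there is a finite family of distributions, each with density at most $50$, with the following property. Let $\mu$ be uniformly random in the family, and let a possibly randomized learner output $\hat A\in\M$ after seeing at most $n$ i.i.d.\ samples from $\mu$. Then, with probability at least $0.9$,
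\[
\opt(\mu)-\prof(\hat A,\mu)\ge\gamma\,\frac{\log^{3/4}(2n)}{\sqrt n}.
\]
Consequently, every online algorithm has $R_T\ge0.9\,\gamma\sqrt T\log^{3/4}T$ for some distribution with density at most $50$.
\end{theorem}
\begin{proof}
Let $N$ be the least power of $16$ with $N\ge C_0\sqrt n$, where $C_0\ge16^3$ is a constant chosen below. We use the distributions $\mu_\chi$ with uniformly random signs.

Let $\nu$ be the distribution $\mu_\chi$ in which all signs are $+1$. A sample from $\mu_\chi$ can be generated as follows. Draw $\omega\sim\nu$. If $\omega\in Q$ and $\chi(\omega)=-1$, output a fresh uniform point of $J\times J$; otherwise output $\omega$. Generate the samples in this way from points $\omega_1,\dots,\omega_n$ that are independent of $\chi$, and let $H$ be the set of cells that these points hit. The output $\hat A$ is determined by the $\omega_t$, the fresh points, the learner's coins, and the signs in $H$. Given all of these, the signs outside $H$ are independent and uniform.

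We claim that each of the following four events has probability at least $0.99$, for an absolute constant $C_1$.
\begin{itemize}
\item[(a)] $W^*\ge\gamma_0N\log^{3/4}N-20N$. Flipping one sign changes $W^*$ by at most $4$, so its variance is at most $4N^2$ by the Efron--Stein inequality. Apply Lemma~\ref{lem:shor} and Chebyshev's inequality.

\item[(b)] $\Sigma\le40N$. For each $i$, the sum of the signs $\chi_{z'}$ with $z'\ge(i,j)$ is a martingale as $j$ decreases. The maximum over $i$ of the absolute values is therefore a submartingale. Doob's $L^2$ inequality, applied in $j$ and then in $i$, gives $\E\Sigma^2\le16N^2$.

\item[(c)] $W(\hat A^-\setminus H)\le20N$. Given the information listed above, this sum has mean zero and variance at most $4N^2$.

\item[(d)] $W(\hat A^-\cap H)\le C_1(\sqrt n\log^{3/4}N+N)$.
\end{itemize}
To prove (d), let $Y=\max_BW(B\cap H)\ge0$, where $B$ ranges over the monotone subsets of $[N]^2$. Let $r_1,\dots,r_n$ be new independent signs, let $z_t$ be the cell of $\omega_t$, and put
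\[
X_B=\frac1n\sum_{t:\ \omega_t\in Q}r_t\,w_{z_t}\one_B(z_t).
\]
Condition on the $\omega_t$. The signs $r_t$ of the first visits to the cells of $H$ have the same law as $(\chi_z)_{z\in H}$. Averaging over the remaining $r_t$ and using Jensen's inequality gives $\E Y\le n\,\E\max_BX_B$.

Identify $B$ with the union of its cells and $[0.8,1]^2\setminus Q$, which is a member of $\M$, and let $\kappa$ be the uniform distribution on $Q$. Each $X_B$ is an average of $n$ i.i.d.\ centered terms bounded by $2$. As $\nu$ is uniform on $Q$ when conditioned on $Q$, the terms of $X_B-X_{B'}$ have variance at most $4\kappa(B\sd B')$. There are $\binom{2N}N\le e^{2N}$ sets $B$. By Fact~\ref{fact:bernstein}, Lemma~\ref{lem:chain} applies with $\Delta=0$ and $L=2N$, and it gives $\E Y\lesssim\sqrt n\log^{3/4}N+N$. Markov's inequality proves (d).

When all four events hold, Lemma~\ref{lem:embed} gives
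\[
\opt(\mu_\chi)-\prof(\hat A,\mu_\chi)\ge\frac{\gamma_0N\log^{3/4}N-60N-C_1(\sqrt n\log^{3/4}N+N)}{100N^2}.
\]
For $C_0$ large enough, the right-hand side is at least $\gamma_0\log^{3/4}N/(200N)$. Since $C_0\sqrt n\le N\le16C_0\sqrt n$, the first claim follows.

For the second claim take $n=T$. Each $A^t$ depends on fewer than $T$ samples, and its suboptimality is nonnegative. Averaged over $\chi$, the expected regret in each round is therefore at least $0.9\,\gamma\,T^{-1/2}\log^{3/4}T$. Sum over the rounds and choose the worst $\chi$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the minimax regret is $\Theta(\sqrt T\log^{3/4}T)$, both in the stochastic and in the random-order setting.

\begin{corollary}[Sample Complexity]\label{cor:sample}
Let $\eps,\delta\in(0,1/10]$. The number of samples needed to find, for every distribution, an $\eps$-optimal mechanism with probability at least $1-\delta$ is $\Theta\bigl(\eps^{-2}(\log^{3/2}(1/\eps)+\log(1/\delta))\bigr)$.
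\end{corollary}
\begin{proof}
Theorem~\ref{thm:offline} gives the upper bound. Theorem~\ref{thm:lower} gives $n\gtrsim\eps^{-2}\log^{3/2}(2n)$, and hence $n\gtrsim\eps^{-2}\log^{3/2}(1/\eps)$.

For the other term we use the two-point instance of \citep{DDFS25}. Let $s=2-c\ge1$. Give probability $(1\pm4\eps)/2$ to $v'=(1,1)$, and the rest to $v''=(1-s/4,1-s/4)$. The best region containing $v''$ earns $s/2$, and the best region avoiding it earns $s(1\pm4\eps)/2$. An $\eps$-optimal mechanism thus identifies the sign. Distinguishing these two coins with error probability $\delta$ takes $\Omega(\eps^{-2}\log(1/\delta))$ samples.
\end{proof}

\begin{remark}[Independent Valuations]\label{rem:indep}
The lower bound needs correlation. In each coordinate, $g_A$ is the difference of two nondecreasing functions with values in $[0,2]$. Suppose that $\mu=\mu_1\otimes\mu_2$, and let $\hat\mu$ be the product of the empirical marginals. Replacing one marginal at a time gives $|G_\mu(A)-G_{\hat\mu}(A)|\le4(d_1+d_2)$ for all $A\in\M$, with $d_i$ as in Lemma~\ref{lem:approx}. By Fact~\ref{fact:dkw}, maximizing $G_{\hat\mu}$ in every round yields $R_T\lesssim\sqrt T$.
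\end{remark}

\section{The Joint Ads Problem and Smooth Adversaries}

\subsection{The Joint Ads Problem}

In the model of \citet{ABDF24}, two advertisers with values $v_1,v_2\in[0,1]$ share an ad, which is either shown or not. A DSIC and IR mechanism shows the ad on a monotone region $A$ and charges the thresholds $\tau_1$ and $\tau_2$. Its revenue is given by \eqref{eq:profit} with $c=0$. The best previous bounds for i.i.d.\ values were $\Omega(\sqrt T)$ \citep{ABDF24} and $O(\sqrt T\log^{3/2}T)$ \citep{DDFS25}. Since Sections~\ref{sec:upper} and~\ref{sec:lower} cover every $c\in[0,1]$, we have already proved the following.

\begin{theorem}\label{thm:joint}
The minimax regret of the joint ads problem is $\Theta(\sqrt T\log^{3/4}T)$ in the stochastic and in the random-order setting, and it is attained by \alg. The sample complexity is the one in Corollary~\ref{cor:sample}.
\end{theorem}

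\subsection{Smooth Adversaries}

For $\sigma\in(0,1]$, an adversary is \emph{$\sigma$-smooth} if each $v^t$ is drawn from a density that is bounded by $1/\sigma$ and may depend on the earlier rounds. This includes the oblivious adversaries of \citep{DDFS26}. We combine Lemma~\ref{lem:chain} with the minimax argument of \citet{AABR09} and \citet{RST11}.

\begin{theorem}\label{thm:smooth}
For both bilateral trade and joint ads, there is a randomized algorithm that, given $T$ and $\sigma$, has $R_T\lesssim\sqrt{T/\sigma}\,\log^{3/4}T$ against every $\sigma$-smooth adversary. For every fixed $\sigma\le1/50$, the minimax regret is $\Theta(\sqrt T\log^{3/4}T)$.
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound we may assume $\sigma\ge1/T$, since $R_T\le3T$. Let $n=T/\sigma$ and $N=\lceil\sqrt n\rceil$. Let $\F$ be the family of monotone unions of cells of the uniform $N\times N$ grid, so that $|\F|\le e^{2N}$. Applying \eqref{eq:rent} to the uniform distribution shows that every $\sigma$-smooth $\mu$ satisfies
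\begin{equation}\label{eq:smooth}
\int|g_A-g_B|\,d\mu\le\frac4\sigma\,\area(A\sd B).
\end{equation}
Every $A\in\M$ is within area $2/N$ of a member of $\F$. Restricting the benchmark to $\F$ therefore costs at most $8n/N\le8\sqrt n$.

Write $g(v)=(g_A(v))_{A\in\F}$. For $x\in\mathbb R^\F$, define
\[
\Phi_T(x)=\max_Ax_A,\qquad\Phi_{t-1}(x)=\sup_\mu\ \E_{v\sim\mu}\,\Phi_t\bigl(x+g(v)-\E_\mu g\bigr),
\]
where $\mu$ ranges over the convex set of $\sigma$-smooth distributions. By induction, each $\Phi_t$ is nondecreasing and commutes with adding a constant to all coordinates. In particular it is Lipschitz, so the choices made below can be taken piecewise constant in $x$, at an arbitrarily small loss. By the minimax theorem, with $p$ ranging over distributions on $\F$,
\begin{align*}
\min_p\sup_\mu\ \E_{v\sim\mu}\bigl[\Phi_t(x+g(v))-\langle p,g(v)\rangle\bigr]
&=\sup_\mu\Bigl[\E_{v\sim\mu}\Phi_t(x+g(v))-\max_{A\in\F}G_\mu(A)\Bigr]\\
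&\le\Phi_{t-1}(x).
\end{align*}
In round $t$, the learner takes the minimizing $p$ for $x=\sum_{s<t}g(v^s)$, draws $A\sim p$, and posts $A\cap U$. By telescoping and \eqref{eq:sandwich}, its regret against $\F$ is at most $\Phi_0(0)$.

Unrolling the recursion shows that $\Phi_0(0)$ is the supremum, over $\sigma$-smooth sequences, of $n\,\E\max_AX_A$, where
\[
X_A=\frac1n\sum_{t=1}^T\bigl(g_A(v^t)-\E[g_A(v^t)\mid v^1,\dots,v^{t-1}]\bigr).
\]
By \eqref{eq:smooth} and $|g_A-g_B|\le3$, the conditional variances of the terms of $n(X_A-X_B)$ sum to at most $12n\cdot\area(A\sd B)$. By Fact~\ref{fact:bernstein}, Lemma~\ref{lem:chain} applies with Lebesgue measure, $\Delta=0$, and $L=2N$. Hence $\Phi_0(0)\lesssim\sqrt n\log^{3/4}(2N)+N\lesssim\sqrt{T/\sigma}\,\log^{3/4}T$.
\end{proof}

\appendix

\section{Concentration Inequalities}
\label{app:conc}

\begin{fact}[Bernstein--Freedman and Hoeffding--Azuma \citep{Fre75,Hoe63}]\label{fact:bernstein}
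Let $Y_1,\dots,Y_n$ be martingale differences with $|Y_t|\le b$, whose conditional variances sum to at most $V$ almost surely. For every $z>0$,
\[
\Prb\Bigl(\Bigl|\sum_tY_t\Bigr|>\sqrt{2Vz}+\tfrac23bz\Bigr)\le2e^{-z},\qquad
\Prb\Bigl(\Bigl|\sum_tY_t\Bigr|>b\sqrt{2nz}\Bigr)\le2e^{-z}.
\]
\end{fact}

\begin{fact}[Dvoretzky--Kiefer--Wolfowitz \citep{Mas90}]\label{fact:dkw}
Let $\hat F$ be the empirical distribution function of $n$ i.i.d.\ real samples with distribution function $F$. Then $\Prb\bigl(\|\hat F-F\|_\infty>\sqrt{z/(2n)}\bigr)\le2e^{-z}$ for every $z>0$. In particular, $\E\|\hat F-F\|_\infty\lesssim n^{-1/2}$.
\end{fact}

\begin{fact}[Sampling Without Replacement \citep{Hoe63}]\label{fact:replacement}
Let $S$ and $S'$ be the empirical distributions of $n$ draws from a finite population, without and with replacement respectively. Then $\E\Psi(S)\le\E\Psi(S')$ for every convex function $\Psi$. Consequently, Fact~\ref{fact:bernstein} for i.i.d.\ variables, and the expectation bound of Fact~\ref{fact:dkw}, also hold without replacement.
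\end{fact}
\begin{proof}
Draw with replacement until $n$ distinct items have appeared. Let $S$ be the uniform distribution on these items and let $S'$ be the empirical distribution of the first $n$ draws. By symmetry $\E[S'\mid S]=S$, so Jensen's inequality applies. The consequences follow because Fact~\ref{fact:bernstein} is proved by bounding exponential moments, and both the exponential of a linear function and the supremum distance are convex.
\end{proof}

\end{document}
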